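\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that there are no excess one digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{$k$-geodetic} digraph, no two walks of length at most $k$ have the same initial and terminal vertices. With minimum out-degree $d$, such a digraph has at least $1+d+\cdots+d^k$ vertices, and it has \emph{excess one} if it has exactly one vertex more. Filipovski, Messegu\'e, Miret and Tuite, completing work begun in three earlier papers, showed that excess one is impossible for $d,k\geq 2$. We give a short, self-contained proof of the whole theorem. A single weighted sum over the eigenvalues settles all $d,k\geq 3$, with no exceptional pairs, and brief direct arguments settle $k=2$ and $d=2$.
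\end{abstract}

\noindent{\bf Keywords:} digraph, geodecity, excess, Moore bound, eigenvalue

\noindent AMS Subj.\ Class.\ (2020): 05C20, 05C35, 05C50

\section{Introduction}

All digraphs in this paper are finite and have no loops or multiple arcs. An arc from $u$ to $v$ is written $u\to v$, and $N^+(u)=\{v:u\to v\}$. Walks are directed, and $\dist(u,v)$ is the least length of a walk from $u$ to $v$. A digraph is \emph{$k$-geodetic} if, for all vertices $u$ and $v$, possibly equal, at most one walk from $u$ to $v$ has length at most $k$. In such a digraph every walk of length at most $k$ is a shortest walk, and there are no closed walks of length $1,\dots,k$.

Counting the walks that leave one vertex shows that a $k$-geodetic digraph with minimum out-degree $d$ has order at least the \emph{directed Moore bound}
\[ M(d,k)=1+d+\cdots+d^k. \]
Equality never holds for $d,k\geq2$~\cite{BriTou,PZ}. If the order is $M(d,k)+1$, the digraph has \emph{excess one} and is called a \emph{$(d,k;+1)$-digraph}.

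Sillasen~\cite{Sil} began the study of these digraphs with the case $d=2$. Miller, Miret and Sillasen~\cite{MMS} proved that they are diregular, which completed the non-existence proof for $d=2$. They also excluded $k=3,4$, and $k=2$ with $d\geq8$. Tuite~\cite{Tuite} finished the case $k=2$ and described the possible fixed sets of automorphisms. Finally, Filipovski, Messegu\'e, Miret and Tuite~\cite{FMMT} excluded $d\geq3$, $k\geq5$, and so obtained a directed analogue of a theorem of Bannai and Ito~\cite{BI}. They take the quotient by a natural automorphism, find its spectrum from the irreducibility of $2+x+\cdots+x^k$, and count its closed walks. This leaves fourteen pairs $(d,k)$, which they eliminate using the fixed sets of~\cite{Tuite}.

Here we prove the full theorem from the definition, without using any of these results. Our starting point is the argument of Bridges and Toueg~\cite{BriTou}. In a digraph meeting the Moore bound, every eigenvalue $\lambda\neq d$ satisfies $\lambda^k=\bar\lambda$, and summing gives $d^k=d$. For excess one we use instead the relation
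\[ |\lambda|^2(\lambda^k+\zeta)=\bar\lambda(1+\zeta), \]
where $\zeta$ depends on $\lambda$ and is zero or a root of unity. The numbers $\lambda^k+\zeta$ sum to $-d^k-1$, whereas the right-hand sides sum to at least $-2d$. We show that for $d,k\geq3$ the factors $|\lambda|^2$ cannot account for this difference.

Section~\ref{sec:large} contains this argument, which replaces the proof in~\cite{FMMT} and also covers $k=3,4$. Section~\ref{sec:small} gives short proofs of the older cases $k=2$ and $d=2$, which are quoted in~\cite{FMMT}. Section~\ref{sec:conclusion} comments on the scope of the method.

\section{Non-existence for $d,k\geq 3$}\label{sec:large}

Let $G$ be a $(d,k;+1)$-digraph, where for now $d,k\geq2$, and put $M=M(d,k)$. A vertex of out-degree greater than $d$ would reach at least $M+(1+d+\cdots+d^{k-1})>M+1$ vertices, so every out-degree is $d$. Hence each vertex $u$ has exactly one \emph{outlier} $o(u)\neq u$ that it cannot reach within $k$ steps. We do not assume that $o$ is a bijection.

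Let $A$ be the adjacency matrix of $G$, let $J$ be the all-one matrix, and let $P$ have a $1$ in each position $(u,o(u))$ and zeros elsewhere. As in~\cite{MMS}, counting walks gives
\begin{equation}\label{eq:matrix}
I+A+\cdots+A^k=J-P.
\end{equation}
Let $\Lambda$ be the multiset of the $M$ eigenvalues of $A$ that remain after one copy of $d$ is removed. All sums written $\sum$ run over $\lambda\in\Lambda$, and we set
\[ \zeta=\zeta(\lambda)=-(1+\lambda+\cdots+\lambda^k). \]

\begin{lemma}\label{lem:traces}
The eigenvalues of $P$ are $1$ and the numbers $\zeta(\lambda)$, $\lambda\in\Lambda$. Each of them is zero or a root of unity, and
\begin{equation}\label{eq:trace}
\Tr(A^hP^j)=d^h+\sum\lambda^h\zeta^j\qquad(h,j\geq0).
\end{equation}
In particular, the following sums are real and satisfy
\[ \sum\bar\lambda=-d,\qquad \sum\lambda^k=-d^k,\qquad \sum\zeta=-1,\qquad \sum\bar\lambda\zeta\geq-d. \]
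\end{lemma}

\begin{proof}
The all-one vector $\mathbf 1$ satisfies $A\mathbf 1=d\mathbf 1$ and $P\mathbf 1=\mathbf 1$. On the quotient space $\mathbb C^{M+1}/\langle\mathbf 1\rangle$, the matrix $A$ has spectrum $\Lambda$ and $J$ acts as zero, so $P$ acts as $-(I+A+\cdots+A^k)$. This gives the spectrum of $P$ and~\eqref{eq:trace}. Since $o$ maps a finite set to itself, two powers of $P$ coincide, so each $\zeta$ is zero or a root of unity.

The three equalities follow from $\Tr A=\Tr A^k=\Tr P=0$. For the inequality, choose $n\geq2$ such that every non-zero $\zeta$ satisfies $\zeta^n=1$. Then $\bar\zeta=\zeta^{n-1}$ for every $\zeta$, so $\sum\lambda\bar\zeta=\Tr(AP^{n-1})-d$. This is real and at least $-d$, because $A$ and $P$ have non-negative entries. Now take complex conjugates.
\end{proof}

Multiplying the definition of $\zeta$ by $\lambda-1$, we obtain
\begin{equation}\label{eq:key}
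\lambda(\lambda^k+\zeta)=1+\zeta.
\end{equation}
As $|\zeta|\leq1$, every non-zero $\lambda\in\Lambda$ satisfies $|\lambda|^k\leq1+2/|\lambda|$. Therefore $|\lambda|\leq\rho$ for all $\lambda\in\Lambda$, where $\rho>1$ is the unique positive solution of
\[ \rho^k=1+2/\rho. \]
Note that $\rho^k<3$. If $k=3$, then $(4/3)^3<5/2$ shows that $\rho>4/3$, and hence $\rho^3<5/2$.

We will give the eigenvalue $\lambda$ the non-negative weight $1-|\lambda|^2/\rho^2$. The only estimate that we need is the following.

\begin{lemma}\label{lem:weight}
If $k\geq3$, $0\leq r\leq\rho$ and $-1\leq c\leq1$, then
\[ \Bigl(1-\frac{r^2}{\rho^2}\Bigr)(r^k-c)\leq\frac{3-2c}{5}. \]
\end{lemma}

\begin{proof}
Put $t=r/\rho$ and $w=1-t^2$. Both sides are affine in $c$, so it suffices to treat $c=\pm1$. On $[0,1]$ we have $x(1-x^2)\leq 2/(3\sqrt3)<2/5$.

For $c=-1$, note that $\rho^kt^{k-2}(1-t^2)$ is at most $\frac52\cdot\frac25=1$ if $k=3$, and at most $3\cdot\frac14$ if $k\geq4$. Multiplying by $t^2$ gives $wr^k\leq t^2=1-w$, that is, $w(r^k+1)\leq1$.

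For $c=1$ we may assume that $r\geq1$. Convexity of $x^{k/2}$ on $[1,\rho^2]$ gives $r^k-1\leq\frac{r^2-1}{\rho^2-1}\cdot\frac2\rho$. Since $(\rho^2-r^2)(r^2-1)\leq(\rho^2-1)^2/4$, it follows that
\[ w(r^k-1)\leq\frac{2}{\rho^3}\cdot\frac{(\rho^2-r^2)(r^2-1)}{\rho^2-1}\leq\frac12\cdot\frac1\rho\Bigl(1-\frac1{\rho^2}\Bigr)<\frac15. \qedhere \]
\end{proof}

\begin{theorem}\label{thm:large}
No $(d,k;+1)$-digraph has $d,k\geq3$.
\end{theorem}

\begin{proof}
Consider
\[ S=-\sum\Bigl(1-\frac{|\lambda|^2}{\rho^2}\Bigr)(\lambda^k+\zeta). \]
By~\eqref{eq:key} we have $|\lambda|^2(\lambda^k+\zeta)=\bar\lambda(1+\zeta)$. Lemma~\ref{lem:traces} therefore shows that $S$ is real and
\[ S=d^k+1+\frac1{\rho^2}\sum\bar\lambda(1+\zeta)\geq d^k+1-\frac{2d}{\rho^2}. \]
On the other hand, $-\re(\lambda^k+\zeta)\leq|\lambda|^k-\re\zeta$, so Lemma~\ref{lem:weight} gives
\[ S\leq\sum\frac{3-2\re\zeta}{5}=\frac{3M+2}{5}\leq\frac{9d^k+1}{10}. \]
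In the last step we used $M=d^k+\frac{d^k-1}{d-1}\leq\frac{3d^k-1}{2}$, which holds as $d\geq3$. Together the two bounds give
\[ d^k+9\leq 20d/\rho^2. \]
For $k\geq4$ this is false, since $d^k\geq27d$. For $k=3$ it is also false, since $d^3+9\geq12d$, while $\rho>4/3$ gives $20/\rho^2<12$.
\end{proof}

\section{Non-existence for $k=2$ and for $d=2$}\label{sec:small}

The remaining cases are known from~\cite{MMS,Sil,Tuite}. We prove them here so that the main theorem does not depend on those papers.

First let $k=2$, so that $\zeta=-(1+\lambda+\lambda^2)$ is unchanged by $\lambda\mapsto-1-\lambda$. For $\lambda\in\mathbb C$, let $m(\lambda)\geq0$ be its multiplicity in $\Lambda$. The polynomial $\det(xI-A)/(x-d)$ is monic with integer coefficients, so the elements of $\Lambda$ are algebraic integers and algebraic conjugates have equal multiplicities. The next lemma is essentially a result of Lenstra and Poonen on cyclotomic polynomials evaluated at $1+x+x^2$ (see~\cite{Gimbert}, and~\cite{KK} for general $k$). We give a direct proof.

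\begin{lemma}\label{lem:pairing}
If $k=2$, then $m(\lambda)=m(-1-\lambda)$ unless $\lambda\in\{0,-1,\pm i,-1\pm i\}$.
\end{lemma}

\begin{proof}
The listed set is invariant under $\lambda\mapsto-1-\lambda$, so we may suppose that $m(\lambda)>m(-1-\lambda)$. Then $\lambda\in\Lambda$, and the roots $\lambda$ and $-1-\lambda$ of $x^2+x+1+\zeta$ are not conjugate over $\mathbb Q$. It follows that $\zeta\neq0$, that $\lambda$ lies in the cyclotomic field $\mathbb Q(\zeta)$, and that $\bar\lambda\neq-1-\lambda$.

Put $s=1+\lambda+\bar\lambda\neq0$ and $q=\lambda\bar\lambda-1$. These are real algebraic integers in an abelian extension of $\mathbb Q$, so all their conjugates are real. Expanding $|1+\lambda+\lambda^2|^2=1$ gives
\[ q^2+qs+s^2=1. \]
Hence every conjugate of $s^2$ lies in $(0,4/3]$. The algebraic integer $s^2-1$ thus has norm of modulus less than $1$, so it is zero. Therefore $s=\pm1$ and $q\in\{0,-s\}$, which gives the six listed values.
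\end{proof}

\begin{theorem}\label{thm:k2}
No $(d,2;+1)$-digraph has $d\geq3$.
\end{theorem}

\begin{proof}
Put $\alpha=m(0)-m(-1)$ and $\beta=m(i)-m(-1-i)=m(-i)-m(-1+i)$. The map $\lambda\mapsto-1-\lambda$ changes the sign of $(2\lambda+1)\zeta^j$. By~\eqref{eq:trace} and Lemma~\ref{lem:pairing},
\[ \Tr\bigl((2A+I)P^j\bigr)=2d+1+(-1)^j\alpha+2\beta\re\bigl((1+2i)(-i)^j\bigr). \]
These traces are non-negative, so $j=1$ and $j=3$ give $\alpha\leq2d+1-4|\beta|$. Taking $j=0$, we obtain
\[ d^2+d+2=2d+1+\alpha+2\beta\leq4d+2-2|\beta|. \]
As $d\geq3$, this forces $d=3$, $\beta=0$ and $\alpha=7$.

Now $-1$ is an eigenvalue of $P$ of multiplicity $m(0)+m(-1)=7+2m(-1)$. The characteristic polynomial of $P$ is a power of $x$ times one factor $x^\ell-1$ for each $\ell$-cycle of $o$, so this multiplicity is the number of even cycles of $o$. There are only $14$ vertices. Hence $o$ consists of seven transpositions and $m(-1)=0$, so $A+I$ is invertible. By~\eqref{eq:matrix},
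\[ (A+I)A(I-P)=(J-I-P)(I-P)=0. \]
Thus $A=AP$, and every out-neighbourhood is a union of pairs $\{x,o(x)\}$. This contradicts $d=3$.
\end{proof}

Now let $d=2$. We compare the vertices reached from two vertices with a common out-neighbour, as Tuite does for degree three in~\cite[Section~3]{Tuite}. Write $T(x)$ for the set of the $2^k-1$ vertices at distance at most $k-1$ from $x$.

\begin{lemma}\label{lem:twins}
If $d=2$ and distinct vertices $u,v$ have a common out-neighbour, then $N^+(u)=N^+(v)$ and $v=o(u)$.
\end{lemma}

\begin{proof}
Let $N^+(u)=\{x,y\}$ and $N^+(v)=\{x,z\}$. Sorting the walks from $u$ and from $v$ by their first arc gives the disjoint unions
\begin{equation}\label{eq:trees}
T(y)\sqcup\{u,o(u)\}=V(G)\setminus T(x)=T(z)\sqcup\{v,o(v)\}.
\end{equation}
If $y=z$ the lemma follows, so suppose that $y\neq z$. The sets
\[ Y=T(y)\setminus T(z)\subseteq\{v,o(v)\}\quad\text{and}\quad Z=T(z)\setminus T(y)\subseteq\{u,o(u)\} \]
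have the same size.

We claim that $\dist(y,p)=\dist(z,p)$ for all $p\in T(y)\cap T(z)$. Otherwise, by symmetry, let $\dist(y,p)<\dist(z,p)=j$. The $2^{k-j}\geq2$ vertices at distance $k-j$ from $p$ have distance $k$ from $z$ and distance between $1$ and $k-1$ from $y$, so they lie in $Y\setminus\{y\}$. Hence $y\notin Y$ and $|Z|=|Y|=2$, which puts both $y$ and $u$ in $T(z)$. But $x\notin T(z)$ then forces $\dist(z,u)=k-1$, and so $\dist(z,y)=k$. This contradiction proves the claim.

By the claim, $y\in Y$. Also $y\neq v$, since otherwise $u\to x$ and $u\to v\to x$. So $y=o(v)$, and likewise $z=o(u)$. As $v\notin\{u,z\}$, equation~\eqref{eq:trees} gives $Y=\{v,y\}$, and likewise $Z=\{u,z\}$. Since $x\notin T(y)$, we have $\dist(y,v)=k-1$. The vertex preceding $v$ on the shortest walk from $y$ is not in $T(z)$, as the claim would then put $v$ in $T(z)$. That vertex therefore lies in $Y$ and equals $y$, so $k=2$.

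We now have a $4$-cycle $u\to y\to v\to z\to u$, and $y,z$ have a common out-neighbour $x'$. The four vertices at distance two from $x$ lie in $V(G)\setminus T(x)=\{u,y,v,z,x'\}$, so some out-neighbour of $x$ has both of its out-neighbours on the $4$-cycle. Any two vertices of this cycle are joined by an arc or have a common out-neighbour, and either possibility contradicts $2$-geodecity.
\end{proof}

\begin{theorem}\label{thm:d2}
No $(2,k;+1)$-digraph has $k\geq2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:twins} every in-degree is at most two, and so exactly two, since the average is two. The lemma then gives $N^+(o(u))=N^+(u)$ for all $u$, that is, $PA=A$. As $AJ=JA$, equation~\eqref{eq:matrix} shows that $AP=PA=A$. Thus $u\to x$ implies $u\to o(x)$. But $x$ and $o(x)$ have a common out-neighbour, which $u$ now reaches by two walks of length two.
\end{proof}

Theorems~\ref{thm:large}, \ref{thm:k2} and~\ref{thm:d2} together give the theorem of Filipovski, Messegu\'e, Miret and Tuite.

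\begin{theorem}
If $d,k\geq2$, then no $(d,k;+1)$-digraph exists.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

For $d,k\geq3$, the obstruction to excess one lies in equation~\eqref{eq:matrix} and four traces: those of $A$, $A^k$ and $P$ vanish, and that of $AP^{n-1}$ is non-negative. Diregularity, the cycle structure of the outlier function and the factorisation of the characteristic polynomial play no part.

It is conjectured in~\cite{FMMT} that, for $d,k\geq2$, excess two occurs only when $d=k=2$. In that setting $P$ has two ones in each row. Its non-zero eigenvalues need not be roots of unity, so our proof of the inequality in Lemma~\ref{lem:traces} no longer applies. A substitute for this inequality would be the first step in extending the method.

\begin{thebibliography}{9}

\bibitem{BI} E. Bannai and T. Ito, Regular graphs with excess one, \emph{Discrete Math.} 37 (1981), 147--158.

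\bibitem{BriTou} W. G. Bridges and S. Toueg, On the impossibility of directed Moore graphs, \emph{J. Combin. Theory Ser. B} 29 (1980), 339--341.

\bibitem{FMMT} S. Filipovski, A. Messegu\'e, J. M. Miret and J. Tuite, There are no excess one digraphs, arXiv:2512.02827 (2025).

\bibitem{Gimbert} J. Gimbert, Enumeration of almost Moore digraphs of diameter two, \emph{Discrete Math.} 231 (2001), 177--190.

\bibitem{KK} J. Kaur and H. Kumar, A proof of the cyclotomic conjecture and the non-existence of almost Moore digraphs, arXiv:2608.08997 (2026).

\bibitem{MMS} M. Miller, J. M. Miret and A. A. Sillasen, On digraphs of excess one, \emph{Discrete Appl. Math.} 238 (2018), 161--166.

\bibitem{PZ} J. Plesn\'ik and \v{S}. Zn\'am, Strongly geodetic directed graphs, \emph{Acta Fac. Rerum Natur. Univ. Comenian. Math.} 29 (1974), 29--34.

\bibitem{Sil} A. A. Sillasen, On $k$-geodetic digraphs with excess one, \emph{Electron. J. Graph Theory Appl.} 2 (2014), 150--154.

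\bibitem{Tuite} J. Tuite, The structure of digraphs with excess one, arXiv:2109.14488 (2021).

\end{thebibliography}

\end{document}
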